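\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{Pr}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}
\title{A Dimension Reduction Inequality for Longest Chains\\
and Largest Non-crossing Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chain in a $d$-rowed array is a set of columns that can be ordered so that
every row strictly increases. We study the longest chain of a random array.
Special cases are the longest increasing subsequence of $d-1$ random
permutations and the longest common subsequence of $d$ random words.
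We prove an inequality that bounds the exponential moments of this length in
dimension $d$ by those of a similar problem in dimension $d-1$.
As a result, in every random hyper-graph model in the sense of Kiwi and Soto,
and for all sizes, the expected length is at most
\[
u_d=\inf_{s>0}\frac{e^{s}-e^{-(d-1)s}}{s}
\]
times the $d$-th root of the expected number of columns.
Here $u_2=2$, which is optimal. In particular, the Vershik--Kerov inequality
extends to all dimensions, and the Bollob\'as--Winkler constants satisfy
$c_d\le u_d$. This gives $c_3<2.525$, and disproves the conjectured formula
$c_d=\sum_{j<d}1/j!$ for every $d\ge4$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Choose $m$ points independently and uniformly in $[0,1]^d$, and let $lis_d(m)$
be the largest number of them that can be listed so that all coordinates
increase. For $d=2$ this is the length of a longest increasing subsequence of a
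random permutation. Logan and Shepp~\cite{ls77} and Vershik and
Kerov~\cite{vk77} showed that $\E[lis_2(m)]\sim2\sqrt m$. Moreover,
\begin{equation}\label{eq:vk}
\E[lis_2(m)]\le2\sqrt m\qquad\text{for every }m
\end{equation}
(see also~\cite{pilpel90}). Bollob\'as and Winkler~\cite{bw88} proved that
$lis_d(m)/m^{1/d}$ converges in probability to a constant $c_d<e$, and that
$c_d\to e$. The number $e$ is the bound obtained by counting chains.
Recently, Pittel~\cite{pittel26} determined constants $\bar x(d)<e$ that bound
$c_d$ from above.

No value of $c_d$ is known for $d\ge3$. The facts $c_1=1$, $c_2=2$ and
$c_d\to e$ suggest the formula
\begin{equation}\label{eq:guess}
c_d=\sum_{j=0}^{d-1}\frac1{j!}\,,
\end{equation}
which, as far as we know, was proposed in Steele's survey~\cite{steele95}.
Simulations~\cite{bgkm01} point to smaller values, such as $c_3\approx2.36$.
Upper bounds are hard to come by because the usual proofs of $c_2\le2$ are
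planar. They use Young tableaux, or the explicit stationary measures of
Hammersley's process~\cite{ad95,groeneboom02}.

Next, choose $d$ independent uniform words of length $n$ over $k$ letters.
The expected length of their longest common subsequence, divided by $n$, tends
to the Chv\'atal--Sankoff constant $\gamma_{k,d}$~\cite{cs75}.
Kiwi, Loebl and Matou\v sek~\cite{klm05} proved that
$\sqrt k\,\gamma_{k,2}\to2$ as $k\to\infty$. Kiwi and Soto~\cite{ks11} extended
this to $k^{1-1/d}\gamma_{k,d}\to c_d$. These limit theorems give no numerical
bound for a specified $k$. The tabulated upper bounds come instead from refined
counting arguments~\cite{dancik94,lueker09}.

\medskip
Kiwi and Soto placed such problems in a common framework, which we now recall.
Write $[n]=\{1,\ldots,n\}$. A subgraph $H$ of the complete $d$-partite
hyper-graph $K_{n_1,\ldots,n_d}$ is identified with its edge set, a subset of
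$[n_1]\times\cdots\times[n_d]$. For vectors $x,y$ write $x\prec y$ if $x_i<y_i$
for all $i$. A \emph{non-crossing matching}, or \emph{chain}, is a sequence of
edges that increases with respect to $\prec$. We denote by $L(H)$ the largest
size of a chain in $H$.

\begin{definition}[Kiwi and Soto~\cite{ks11}]\label{def:model}
A \emph{random $d$-partite hyper-graph model} $\calD$ assigns to each
$(n_1,\ldots,n_d)$ a distribution $\calD(K_{n_1,\ldots,n_d})$ on the subgraphs
of $K_{n_1,\ldots,n_d}$, such that a subgraph $H$ with this distribution has the
following properties.
\begin{enumerate}
\item \textbf{Monotonicity:} if $I_i\subseteq[n_i]$ for all $i$, then
$H\cap(I_1\times\cdots\times I_d)$, after the order preserving relabeling, has
distribution $\calD(K_{|I_1|,\ldots,|I_d|})$.
\item \textbf{Block independence:} if $I_i,J_i\subseteq[n_i]$ are disjoint for
all $i$, then $H\cap(I_1\times\cdots\times I_d)$ and
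$H\cap(J_1\times\cdots\times J_d)$ are independent.
\end{enumerate}
\end{definition}

By monotonicity, all edges are present with the same probability, which we call
the \emph{edge probability} of $\calD$. There are two basic examples.
\begin{itemize}
\item In the \emph{binomial model} $\calG(K_{n_1,\ldots,n_d},p)$, the edges are
present independently, each with probability~$p$.
\item In the \emph{word model} $\Sigma(K_{n_1,\ldots,n_d},k)$, the vertices
receive independent uniform letters from $[k]$, and an edge is present when its
$d$ letters agree. The edge probability is $k^{1-d}$, and $L$ is the length of a
longest common subsequence of the $d$ words.
\end{itemize}

\subsection{Main contributions}
For $d\ge1$ and $s>0$ put
\[
\varphi_d(s)=e^{s}-e^{-(d-1)s}\,,\qquad
u_d=\inf_{s>0}\frac{\varphi_d(s)}{s}\,.
\]
Then $u_1=1$ and $u_2=2$, while $u_d<e$ for all $d$.

\begin{theorem}[Main Theorem]\label{th:main}
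Let $\calD$ be any random $d$-partite hyper-graph model, with edge probability
$p$. Let $n_1,\ldots,n_d$ be any positive integers, let $H$ have distribution
$\calD(K_{n_1,\ldots,n_d})$, and put $M=(p\,n_1\cdots n_d)^{1/d}$.
Then, for every $s>0$,
\begin{equation}\label{eq:main}
\E\big[e^{dsL(H)}\big]\le\exp\big(dM\varphi_d(s)\big)\,.
\end{equation}
Consequently, $\E[L(H)]\le u_dM$, and for every $x>0$,
\begin{equation}\label{eq:tail}
\PP[L(H)\ge xM]\le\exp\Big(-dM\sup_{s>0}\big(sx-\varphi_d(s)\big)\Big)\,.
\end{equation}
\end{theorem}

The general upper bound of~\cite{ks11} requires a concentration inequality, an
estimate of the median on small blocks, balanced color classes and a large
internal parameter. None of these is needed here. The constant $u_2=2$ is
optimal by~\cite{klm05}, and the case $d=2$ gives a short elementary proof of the
upper bound in that paper.

Our principal application extends~\eqref{eq:vk} to all dimensions.

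\begin{theorem}\label{th:ulam}
For all $d\ge2$ and $m\ge1$, inequalities~\eqref{eq:main} and~\eqref{eq:tail}
hold with $lis_d(m)$ in place of $L(H)$ and with $M=m^{1/d}$. In particular,
\[
\E[lis_d(m)]\le u_d\,m^{1/d}\qquad\text{and}\qquad c_d\le u_d\,.
\]
\end{theorem}

For $d=2$, the exponent in~\eqref{eq:tail} is
$-\big(2x\,\mathrm{arccosh}(x/2)-2\sqrt{x^2-4}\,\big)\sqrt m$ when $x\ge2$.
This is the true large deviation rate~\cite{seppalainen98}. Thus, in the plane,
the method recovers both the constant and the upper tail rate exactly.
In higher dimensions it yields the following.

\begin{corollary}\label{cor:steele}
We have $c_3<2.525$, $c_4<2.659$, $c_5<2.699$, and $c_d\le e-e^{1-d}$ for all
$d\ge 2$. For every $d\ge4$,
\[
c_d<\sum_{j=0}^{d-1}\frac1{j!}\,,
\]
so formula~\eqref{eq:guess} is false.
\end{corollary}

For words we obtain bounds that hold for every alphabet size.

\begin{theorem}\label{th:words}
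For all $k,d\ge2$ we have $\gamma_{k,d}\le u_d\,k^{1/d-1}$. Moreover, for every
$z>1$,
\begin{equation}\label{eq:words}
\gamma_{k,2}\le\frac{2}{\ln z}\,
\ln\left(\sqrt{1-\frac{z-1}{kz}}+\frac{z-1}{\sqrt{kz}}\right).
\end{equation}
\end{theorem}

These results have limits. They do not determine $c_d$ for any $d\ge3$, and the
simulations indicate that $u_d>c_d$ there. Since $u_3$ is slightly larger than
$5/2$, the case $d=3$ of~\eqref{eq:guess} is not settled. We also make no
numerical comparison between $u_d$ and the constants of~\cite{pittel26}.

\medskip
The proof places an auxiliary random set on one face of the box and lets chains
finish inside that face. This idea is borrowed from the planar theory, where
the auxiliary points are the sources and sinks of a stationary
process~\cite{ad95,seppalainen97,groeneboom02,begg16}. In higher dimensions no
stationary measure is known explicitly. We replace stationarity by an injection
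(Lemma~\ref{lem:injection}), which works in any partially ordered set.

\subsection{Preliminaries}
We use Ryll-Nardzewski's form of de Finetti's theorem
(see~\cite[Theorem~1.1]{kallenberg05}): if an infinite sequence of random
elements of a standard Borel space has the same distribution as each of its
subsequences, then its terms are independent and identically distributed
conditionally on some $\sigma$-field $\calT$.

Let $\calD$ be a random $d$-partite hyper-graph model with $d\ge2$ and edge
probability $p$. By monotonicity, its distributions are consistent. Hence they
are the laws of the restrictions of one random set $H_\infty\subseteq\NN^d$.
Its \emph{slices} are
\[
A_j=\{x\in\NN^{d-1}:(x,j)\in H_\infty\}\,,\qquad j=1,2,\ldots
\]
Monotonicity in the last coordinate shows that the theorem just quoted applies
to $(A_j)$. Let $W(x)=\PP[x\in A_1\mid\calT]$. Then $\E[W(x)]=p$.

\begin{lemma}\label{lem:closure}
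Let $\mu>0$. Conditionally on $\calT$, form $B_\infty\subseteq\NN^{d-1}$ by
including the points $x$ independently, with probabilities
$\mu W(x)/(1+\mu W(x))$. The restrictions of $B_\infty$ to finite boxes define a
random $(d-1)$-partite hyper-graph model. Its edge probability is at most
$\mu p/(1+\mu p)$.
\end{lemma}

\begin{proof}
By the conditional law of large numbers, $W(x)$ is almost surely the limiting
frequency of the events $x\in A_j$. So the law of $W$, like that of $H_\infty$,
does not change when one passes to a subsequence in each of the first $d-1$
coordinates. This gives monotonicity for $B_\infty$.

Now let $I_i,J_i$ be disjoint finite sets, for $1\le i<d$. On
$I_1\times\cdots\times I_{d-1}$, compute $W$ as the limiting frequency along odd
$j$. On $J_1\times\cdots\times J_{d-1}$, compute it along even $j$.
Block independence of $\calD$ shows that these two restrictions of $W$ are
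independent. Hence so are the two restrictions of $B_\infty$.

The last assertion is Jensen's inequality for the concave function
$w\mapsto\mu w/(1+\mu w)$.
\end{proof}

\subsection{Organization}
Section~\ref{sec:reduction} proves the dimension reduction inequality.
In Section~\ref{sec:upper} we iterate it to obtain the Main Theorem.
Section~\ref{sec:appl} treats the binomial model, Ulam's problem in $d$
dimensions, and the word model.

\section{Dimension reduction}\label{sec:reduction}
In this section $Q$ is any finite set with a strict partial order $\prec$.
For $B\subseteq Q$, let $L(B)$ be the largest size of a chain in $B$.
For $A_1,\ldots,A_n\subseteq Q$, let $L(A_1,\ldots,A_n)$ be the largest $r$ for
which there are
\[
x_1\prec\cdots\prec x_r\quad\text{and}\quad 1\le j_1<\cdots<j_r\le n
\quad\text{with}\quad x_i\in A_{j_i}\text{ for all }i\,.
\]
If $Q=[n_1]\times\cdots\times[n_{d-1}]$ and $A_1,\ldots,A_{n_d}$ are the slices
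of a hyper-graph $H$, then $L(A_1,\ldots,A_{n_d})=L(H)$.

\begin{proposition}\label{prop:reduction}
Let $W:Q\to[0,1]$, and let $A_1,\ldots,A_n$ be independent random subsets of $Q$
with $\PP[x\in A_j]\le W(x)$ for all $x$ and $j$. Let $\mu>0$, and let
$B\subseteq Q$ contain the points $x$ independently, with probabilities
$\mu W(x)/(1+\mu W(x))$. Then, for every $z>1$,
\[
\E\big[z^{L(A_1,\ldots,A_n)}\big]\le
\Big(1+\frac{z-1}{z\mu}\Big)^{n}\,\E\big[z^{L(B)}\big]\,.
\]
\end{proposition}

The dependence among the points within one set $A_j$ is arbitrary.

\subsection{Mixed chains}
Fix sets $A_1,\ldots,A_j\subseteq Q$, where $j\ge0$. Given $B\subseteq Q$, a
\emph{mixed chain for $B$} is a chain
\[
x_1\prec\cdots\prec x_a\prec y_1\prec\cdots\prec y_b\,,\qquad a,b\ge0\,,
\]
together with its division into a \emph{head} $x_1,\ldots,x_a$ and a \emph{tail}
$y_1,\ldots,y_b$, such that
\begin{itemize}
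\item there are $1\le j_1<\cdots<j_a\le j$ with $x_i\in A_{j_i}$ for all $i$, and
\item all the $y_i$ belong to $B$.
\end{itemize}
Let $F_j(B)$ be the largest length $a+b$ of a mixed chain for $B$. Then
\begin{equation}\label{eq:ends}
F_0(B)=L(B)\qquad\text{and}\qquad F_j(B)\ge L(A_1,\ldots,A_j)\,.
\end{equation}
Call $x\in Q$ a \emph{junction} for $B$ if there is a mixed chain for $B$ of
length $F_j(B)$ whose head lies strictly below $x$ and whose tail lies strictly
above $x$. Let $\Pi_j(B)$ be the set of junctions.

A junction can be attached either to the head or to the tail. The first
possibility describes how $F_j$ grows with $j$.

\begin{lemma}\label{lem:step}
For every $A_{j+1}\subseteq Q$ we have $F_j(B)\le F_{j+1}(B)\le F_j(B)+1$.
If $F_{j+1}(B)=F_j(B)+1$, then $A_{j+1}$ meets $\Pi_j(B)$.
\end{lemma}

\begin{proof}
The first inequality is clear. Suppose $F_{j+1}(B)>F_j(B)$, and take a mixed
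chain that attains $F_{j+1}(B)$. Its head must use the index $j+1$, and can do
so only for its last element $x$. Thus $x\in A_{j+1}$. Deleting $x$ leaves a
mixed chain with respect to $A_1,\ldots,A_j$ of length
$F_{j+1}(B)-1\ge F_j(B)$. So this length equals $F_j(B)$, and $x$ is a junction.
\end{proof}

The second possibility shows that there are few junctions on average.

\begin{lemma}\label{lem:injection}
If $x\in\Pi_j(B)$, then $x\notin B$ and $F_j(B\cup\{x\})=F_j(B)+1$. The map
\[
(B,x)\longmapsto B\cup\{x\}
\]
is injective on the set of pairs with $B\subseteq Q$ and $x\in\Pi_j(B)$.
\end{lemma}

\begin{proof}
Let $x\in\Pi_j(B)$ and $C=B\cup\{x\}$. Take a mixed chain witnessing that $x$ is
a junction, and put $x$ at the front of its tail. The result is a mixed chain
for $C$ of length $F_j(B)+1$. Hence $C\ne B$. Adding one point to $B$ raises
$F_j$ by at most one, so $F_j(C)=F_j(B)+1$. We conclude that
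\begin{enumerate}
\item[(i)] some longest mixed chain for $C$ has a tail that begins with $x$;
\item[(ii)] every longest mixed chain for $C$ has $x$ in its tail, since
otherwise it would be a mixed chain for $B$.
\end{enumerate}
Suppose that $(B',x')$ is also mapped to $C$. By~(i) for $x$ and~(ii) for $x'$,
the point $x'$ belongs to a tail that begins with $x$. So $x=x'$ or $x\prec x'$.
By symmetry, $x=x'$ or $x'\prec x$. Therefore $x=x'$, and
$B=C\setminus\{x\}=B'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}
Let $\pi$ be the distribution of the random set $B$. By the choice of the
inclusion probabilities,
\begin{equation}\label{eq:odds}
\pi(B\cup\{x\})=\mu W(x)\,\pi(B)\qquad\text{whenever }x\notin B\,.
\end{equation}
For $0\le j\le n$ define
\[
Z_j=\sum_{B\subseteq Q}\pi(B)\,z^{F_j(B)}\,,
\]
which is a function of $A_1,\ldots,A_j$.

Let $j<n$. The set $A_{j+1}$ is independent of $A_1,\ldots,A_j$. So,
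conditionally on these sets, it meets $\Pi_j(B)$ with probability at most
$\sum_{x\in\Pi_j(B)}W(x)$. Lemma~\ref{lem:step} then gives
\[
\E[Z_{j+1}\mid A_1,\ldots,A_j]\le
Z_j+(z-1)\sum_{B\subseteq Q}\ \sum_{x\in\Pi_j(B)}W(x)\,\pi(B)\,z^{F_j(B)}\,.
\]
By~\eqref{eq:odds} and Lemma~\ref{lem:injection}, the term indexed by $(B,x)$
equals
\[
\frac1{z\mu}\,\pi(C)\,z^{F_j(C)}\,,\qquad\text{where }C=B\cup\{x\}\,,
\]
and no set $C$ arises twice. Thus the double sum is at most $Z_j/(z\mu)$, and
\[
\E[Z_{j+1}]\le\Big(1+\frac{z-1}{z\mu}\Big)\E[Z_j]\,.
\]
Finally, \eqref{eq:ends} shows that $Z_0=\E[z^{L(B)}]$ and
$Z_n\ge z^{L(A_1,\ldots,A_n)}$.\qed

\section{Upper bounds}\label{sec:upper}
We now prove the Main Theorem.

\subsection{Exponential moments}
Fix $z>1$. We show by induction on $d$ that, for every random $d$-partite
hyper-graph model with edge probability at most $p$,
\begin{equation}\label{eq:induction}
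\ln\E\big[z^{L(H)}\big]\le d\Big(1-\frac1z\Big)T\,,
\qquad\text{where }T=(zp\,n_1\cdots n_d)^{1/d}\,.
\end{equation}
We may assume $p>0$. Values $p>1$ are allowed.

Let $d=1$. By block independence the edges are mutually independent, and $L(H)$
is the number of edges. Hence
$\E[z^{L(H)}]\le(1+(z-1)p)^{n_1}\le e^{(z-1)pn_1}$, which
is~\eqref{eq:induction}.

Let $d\ge2$ and $Q=[n_1]\times\cdots\times[n_{d-1}]$. Take $\calT$, $W$ and
$B_\infty$ as in Lemma~\ref{lem:closure}, with $\mu>0$ still to be chosen, and
put $B=B_\infty\cap Q$. Apply Proposition~\ref{prop:reduction}, conditionally on
$\calT$, to the sets $A_1\cap Q,\ldots,A_{n_d}\cap Q$. Taking expectations, we get
\begin{equation}\label{eq:step}
\E\big[z^{L(H)}\big]\le
\Big(1+\frac{z-1}{z\mu}\Big)^{n_d}\,\E\big[z^{L(B)}\big]\,.
\end{equation}
By Lemma~\ref{lem:closure}, the set $B$ comes from a $(d-1)$-partite model with
edge probability at most $\mu p$. The induction hypothesis and
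$\ln(1+t)\le t$ yield
\[
\ln\E\big[z^{L(H)}\big]\le\Big(1-\frac1z\Big)
\left(\frac{n_d}{\mu}+(d-1)\,(z\mu p\,n_1\cdots n_{d-1})^{1/(d-1)}\right).
\]
Choose $\mu=n_d/T$. Then $z\mu p\,n_1\cdots n_{d-1}=T^{d-1}$, so the last factor
equals $dT$. This proves~\eqref{eq:induction}.

For $z=e^{ds}$ we have $T=e^sM$ and $(1-1/z)T=\varphi_d(s)M$.
This gives~\eqref{eq:main}.

\subsection{Upper bounds for the mean and the tail}
By Jensen's inequality and~\eqref{eq:main}, we have
$ds\,\E[L(H)]\le dM\varphi_d(s)$ for every $s>0$. Thus $\E[L(H)]\le u_dM$.
By Markov's inequality,
\[
\PP[L(H)\ge xM]\le e^{-dsxM}\,\E\big[e^{dsL(H)}\big]
\le\exp\big(-dM(sx-\varphi_d(s))\big)\,.
\]
Optimizing over $s$ gives~\eqref{eq:tail}, and completes the proof of the Main
Theorem.\qed

\section{Applications}\label{sec:appl}

\subsection{Random binomial hyper-graph model}
Let $\delta_{p,d}$ be the limit of $\E[L(H)]/n$, where $H$ has distribution
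$\calG(K_{n,\ldots,n},p)$. The limit exists by superadditivity. For $d=2$ it
equals $2\sqrt p/(1+\sqrt p)$~\cite{seppalainen97}, and for $d\ge3$ no formula is
known. The Main Theorem gives
\[
\delta_{p,d}\le u_d\,p^{1/d}\qquad\text{for all }0<p<1\,.
\]

\subsection{Ulam's problem in $d$ dimensions}
\begin{proof}[Proof of Theorem~\ref{th:ulam}]
Sort the $m$ points by their last coordinate and then delete that coordinate.
This leaves independent uniform points $X_1,\ldots,X_m$ of $[0,1]^{d-1}$.
For a positive integer $n$, let $Q=[n]^{d-1}$ and $A_j=\{\lceil nX_j\rceil\}$,
where the ceiling is taken in each coordinate. Almost surely, no two of the
$X_j$ agree in any coordinate. Hence, almost surely,
\begin{equation}\label{eq:round}
L(A_1,\ldots,A_m)=lis_d(m)\qquad\text{for all large }n\,.
\end{equation}

Apply Proposition~\ref{prop:reduction} with $W\equiv n^{1-d}$. The set $B$
follows the $(d-1)$-partite binomial model, with edge probability at most
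$\mu n^{1-d}$. So~\eqref{eq:induction} gives
\[
\ln\E\big[z^{L(A_1,\ldots,A_m)}\big]\le\Big(1-\frac1z\Big)
\left(\frac m\mu+(d-1)(z\mu)^{1/(d-1)}\right).
\]
For $\mu=m/(zm)^{1/d}$, the right-hand side equals $d(1-1/z)(zm)^{1/d}$, which
does not depend on $n$. By~\eqref{eq:round} and Fatou's lemma, it also bounds
$\ln\E[z^{lis_d(m)}]$. Taking $z=e^{ds}$, we obtain~\eqref{eq:main} with
$M=m^{1/d}$. The bounds on the mean and the tail follow as in
Section~\ref{sec:upper}.

If $x>u_d$, the supremum in~\eqref{eq:tail} is positive. Then
$\PP[lis_d(m)\ge xm^{1/d}]\to0$, and so $c_d\le x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steele}]
By Theorem~\ref{th:ulam}, $c_d\le\varphi_d(s)/s$ for every $s>0$. Thus
\begin{align*}
c_3&\le\frac{e^{0.72}-e^{-1.44}}{0.72}<\frac{2.0545-0.2369}{0.72}<2.525\,,\\
c_4&\le\frac{e^{0.9}-e^{-2.7}}{0.9}<\frac{2.4597-0.0672}{0.9}<2.659\,,\\
c_5&\le\frac{e^{0.96}-e^{-3.84}}{0.96}<\frac{2.6117-0.0214}{0.96}<2.699\,.
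\end{align*}
The choice $s=1$ gives $c_d\le e-e^{1-d}$.

For $d=4$, the right-hand side of~\eqref{eq:guess} is $8/3>2.659$.
For $d\ge5$, comparison with a geometric series gives
\[
e-\sum_{j=0}^{d-1}\frac1{j!}\le r_d\,,\qquad\text{where }
r_d=\frac{d+1}{d\cdot d!}\,.
\]
Now $r_5=1/100<e^{-4}$, and $r_{d+1}/r_d<1/(d+1)<1/e$. Hence $r_d<e^{1-d}$ for
all $d\ge5$, and
\[
c_d\le e-e^{1-d}<e-r_d\le\sum_{j=0}^{d-1}\frac1{j!}\,.\qedhere
\]
\end{proof}

\subsection{Random word model}
\begin{proof}[Proof of Theorem~\ref{th:words}]
The first assertion is the Main Theorem with $p=k^{1-d}$ and
$n_1=\cdots=n_d=n$.

For the second, let $d=2$ and use~\eqref{eq:step} directly. Here $W\equiv1/k$.
Given $0<\rho<1$, choose $\mu=k\rho/(1-\rho)$. Then $B$ contains the elements of
$[n]$ independently with probability $\rho$, and $L(B)=|B|$. Put $a=z-1$ and
$b=(z-1)/(kz)$. Inequality~\eqref{eq:step} becomes
\[
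\E\big[z^{L(H)}\big]^{1/n}\le\Big(1-b+\frac b\rho\Big)(1+a\rho)\,.
\]
Take
\[
\rho^2=\frac{b}{a(1-b)}=\frac1{(k-1)z+1}<1\,.
\]
The right-hand side is then $(\sqrt{1-b}+\sqrt{ab}\,)^2$. By Jensen's inequality,
$\E[L(H)]\ln z\le2n\ln(\sqrt{1-b}+\sqrt{ab}\,)$, which
gives~\eqref{eq:words}.
\end{proof}

The following table compares~\eqref{eq:words} with the upper bounds on
$\gamma_{k,2}$ in~\cite{dancik94}. For $k\le6$ we claim no improvement on the
known bounds.
\[
\begin{array}{l|ccccc}
k & 7 & 8 & 9 & 10 & 15\\ \hline
z & 4 & 4 & 3 & 3 & 3\\
\text{bound \eqref{eq:words}} & 0.5964 & 0.5679 & 0.5425 & 0.5209 & 0.4433\\
\text{earlier bound} & 0.6002 & 0.5754 & 0.5539 & 0.5349 & 0.4646
\end{array}
\]

\end{document}
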